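\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\sP}{\mathsf P}
\newcommand{\bx}{\mathbf x}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\mm}{minmax}
\DeclareMathOperator{\Lip}{Lip}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rmk}{Remark}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof#1:} }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{Hopf-Lax Formulae on Wasserstein Space without Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
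\maketitle

\begin{abstract}
We construct variational solutions of Hamilton-Jacobi equations on Wasserstein space for arbitrary Lipschitz mean field Hamiltonians and initial functionals. The main result is that the min-max solutions of Chaperon, Sikorav and Viterbo for the $N$-body problem have a mean field limit, at all times and with an algebraic rate. The limit is given by a min-max Hopf-Lax formula involving only one-particle problems. This formula contains the usual one, and it extends the dual formula of ballistic transport to non-convex Hamiltonians. For differentiable data, the limit is the action of a solution of the Vlasov equation which is a mean field equilibrium. Iterating the formula yields the viscosity solution. The proof rests on a Shapley-Folkman theorem for homological min-max values.
\end{abstract}

\section{Introduction and main results}

Let $M=\R^d$, let $M^*$ be its dual, and let $\cP_1$ denote probability measures with finite first moment, equipped with the distance $W_1$. Given a Hamiltonian $\cH$ on $\cP_1(M\times M^*)$ and a functional $\cG$ on $\cP_1(M)$, we consider the equation
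\begin{equation}\label{HJ}
\partial_t\cU(t,\nu)+\cH\big(({\rm id},\nabla_\nu\cU(t,\nu))_\#\nu\big)=0,\qquad \cU(0,\cdot)=\cG .
\end{equation}
Its characteristics solve the Vlasov equation of $\cH$. We call $\cH$ {\it linear} if $\cH(m)=\int H\,dm$. When $H$ is moreover convex in the momentum, with Lagrangian $L$, the natural solution is the Hopf-Lax functional
\begin{equation}\label{HL}
\inf\{\cG(\rho)+C_T(\rho,\nu);\ \rho\in\cP_1(M)\}.
\end{equation}
Here $C_T$ is the optimal transport cost of Bernard and Buffoni \cite{BB}, associated to the least action $c_T(y,x)=\inf\{\int_0^TL(\gamma,\dot\gamma)\,dt;\ \gamma(0)=y,\ \gamma(T)=x\}$.

Ghoussoub \cite{G} studied the initial functional $\cG=\underline W(\mu_0,\cdot)$, where $\underline W(\mu_0,\rho)$ is the least value of $\int\ip vy$ among couplings of $\mu_0$ and $\rho$. For jointly convex $L$, he identified (\ref{HL}) with the optimal {\it ballistic} cost between a law $\mu_0$ of initial momenta and a law $\nu$ of final positions, and he gave a dual formula in terms of Hamilton-Jacobi equations on $M$. He asked whether such functionals solve (\ref{HJ}), proposed to treat more general initial functionals, and pointed to mean field games. The theory based on minimizing an action is by now extensive. See \cite{GNT,AF,HK} for value functionals, \cite{CLOY} for a Hopf formula, and \cite{GS,GM} for the master equation.

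If the Hamiltonian is not convex, there is no action to minimize. Viscosity solutions remain available \cite{CL,GT,BL}, and in many settings they are known to be limits of $N$-particle viscosity solutions \cite{GMS,DJS}. But already in dimension one, a viscosity solution need not be carried by characteristics, so the link with transport along Hamiltonian trajectories is lost. In finite dimensions, this link is kept by the {\it variational solution} $R^H_T\varphi$ of Chaperon, Sikorav and Viterbo \cite{Ch,V1}; see \cite{BC,W,R}. The number $R^H_T\varphi(x)$ is the homological min-max value of the Hamilton action
\begin{equation}\label{action}
\varphi(q(0))+\int_0^T\big(\ip p{\dot q}-H(t,q,p)\big)\,dt,\qquad q(T)=x .
\end{equation}
We recall its definition in Section 2. It equals the viscosity solution when $H$ is convex in $p$ \cite{J,R}, but not in general.

Our purpose is to construct this solution on Wasserstein space. Write $[\bx]=\frac1N\sum_i\delta_{x_i}$, and set
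\[
U_N(T,\bx)=\tfrac1N\,R_T^{H_N}G_N(\bx),\qquad H_N(\bx,\mathbf p)=N\cH\Big(\tfrac1N\sum_i\delta_{(x_i,p_i)}\Big),\qquad G_N(\bx)=N\cG([\bx]).
\]
The usual routes to a mean field limit do not apply to $U_N$. There is no dynamic programming principle, since $R_T$ is not a semigroup. Nor can one use $\Gamma$-convergence, since the min-max runs over cycles whose dimension is proportional to $N$. We nevertheless need only the following assumption.

\medskip\noindent
(A1) $\cG$ and $\cH$ are $\kappa$-Lipschitz for $W_1$, for some $\kappa>0$.
\medskip

\noindent Quadratic kinetic energies of any signature are covered by a truncation (Remark \ref{trunc}).

\begin{thm}\label{main}
Assume (A1). There is a continuous functional $\cU$ on $[0,\infty)\times\cP_1(M)$, with $\cU(0,\cdot)=\cG$ and $\Lip\cU(T,\cdot)\le\Lip\cG+T\Lip\cH$, such that
\[
|U_N(T,\bx)-\cU(T,[\bx])|\le C\,N^{-1/(2d+2)}\qquad\hbox{for } T\le\bar T,\ \max_i|x_i|\le r,
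\]
where $C=C(d,\kappa,r,\bar T)$. If $\cH$ is linear, the bound improves to $CN^{-1/(d+1)}$.
\end{thm}

We call $\cU$ the {\it variational solution} of (\ref{HJ}). It is given explicitly by (\ref{UK}) and (\ref{limit}) below. For linear $\cH$, that formula is a finite dimensional approximation of the expression
\[
\mm_{\rho,\,\varphi}\Big\{\cG(\rho)-\int\varphi\,d\rho+\int R^H_T\varphi\,d\nu\Big\}.
\]
Thus the topology of the $N$-body problem survives only through the one-particle operator $R^H_T$ and a macroscopic min-max. When $\cG$ depends on finitely many moments, no approximation is needed. We write $\pi_B$ for the nearest point projection on a convex set $B$.

\begin{thm}\label{formula}
Let $\cH(m)=\int H\,dm$ and $\cG(\rho)=g(\int\Phi\,d\rho)$, where $H$, $g:\R^n\to\R$ and $\Phi:M\to\R^n$ are Lipschitz. Let $B$ be a compact convex set containing $\nabla g$ almost everywhere. Then, for compactly supported $\nu$,
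\begin{equation}\label{HLmm}
\cU(T,\nu)=\mm_{(a,b)\in\R^n\times\R^n}\Big\{g(a)-\ip ab+\int_M R^H_T\ip{\pi_Bb}{\Phi}\,d\nu\Big\}.
\end{equation}
Moreover, the error in Theorem \ref{main} is at most $Cn/N$, where $C$ depends only on $d$, $r$, $\bar T$, $\Lip H$ and $\sup_{b\in B}\big(|\ip b{\Phi(0)}|+\Lip\ip b\Phi\big)$.
\end{thm}

The order $1/N$ is optimal. We do not know the optimal exponents in Theorem \ref{main}, but they cannot exceed $1/d$ (Remark \ref{sharp}).

Either of two convexity assumptions turns the min-max into an ordinary extremum. Formula (\ref{bal}) below has the form of Ghoussoub's dual formula for the ballistic cost, and it holds for every Lipschitz $H$.

\begin{thm}\label{convex}
Assume (A1), let $\cH(m)=\int H\,dm$, and let $\nu$ have compact support.
\begin{enumerate}
\item If $H$ is convex in $p$, then $\cU(T,\nu)$ is given by (\ref{HL}).
\item If $\cG$ is convex for the linear structure of measures, then
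\begin{equation}\label{hopf}
\cU(T,\nu)=\max\Big\{\int R^H_T\varphi\,d\nu;\ \varphi\hbox{ Lipschitz},\ \int\varphi\,d\rho\le\cG(\rho)\hbox{ for all }\rho\Big\}.
\end{equation}
\item If $\cG=\underline W(\mu_0,\cdot)$ with $\mu_0$ compactly supported, then
\begin{equation}\label{bal}
\cU(T,\nu)=\max\Big\{\int_M R^H_Tk\,d\nu+\int_{M^*}\tilde k\,d\mu_0;\ k\hbox{ concave and Lipschitz}\Big\},
\end{equation}
where $\tilde k(v)=\inf_y\{\ip vy-k(y)\}$.
\end{enumerate}
\end{thm}

To speak of characteristics we need derivatives.

\medskip\noindent
(A2) There are functions $\varphi[\rho](y)$ and $h[m](z)$, vanishing at $y=0$ and $z=0$, such that $\frac d{ds}\cG(\rho_s)=\int\varphi[\rho_s]\,d(\rho_1-\rho_0)$ along every segment $\rho_s=(1-s)\rho_0+s\rho_1$, and likewise for $\cH$ and $h$. These functions and their gradients in $y$, $z$ are jointly continuous. The gradients are bounded by $\kappa$ and are uniformly Lipschitz in $y$, $z$.
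\medskip

Let $\eta$ be a probability measure on paths $(q,p):[0,T]\to M\times M^*$. Denote by $m_t$ the law of $(q(t),p(t))$, and by $\rho_t$ that of $q(t)$. Put $\varphi=\varphi[\rho_0]$ and $h(t,\cdot)=h[m_t]$. We say that $\eta$ is a {\it min-max equilibrium} if $\eta$-almost every path satisfies
\begin{equation}\label{ham}
\dot q=\nabla_ph(t,q,p),\qquad \dot p=-\nabla_qh(t,q,p),\qquad p(0)=\nabla\varphi(q(0)),
\end{equation}
and its action (\ref{action}) for the data $(\varphi,h)$ equals $R^h_T\varphi(q(T))$. In particular, $(m_t)$ solves the Vlasov equation. When $h$ is convex in $p$, this says that each particle minimizes its own cost in the field of the others, which is the equilibrium condition of a mean field game with time reversed. Let $\cE(T,\nu)$ be the set of min-max equilibria such that $\rho_T=\nu$ and
\begin{equation}\label{calib}
\cU(T,\nu)=\cG(\rho_0)+\int\!\!\int_0^T\ip p{\dot q}\,dt\,d\eta-\int_0^T\cH(m_t)\,dt .
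\end{equation}
In what follows, a functional evaluated at a random variable is evaluated at its law.

\begin{thm}\label{equil}
Assume (A1) and (A2). Let $T>0$, and let $\nu$ have compact support.
\begin{enumerate}
\item The set $\cE(T,\nu)$ is not empty.
\item If $\nu$ is absolutely continuous, then every $\eta\in\cE(T,\nu)$ is of Monge type: $m_T=({\rm id},\nabla u)_\#\nu$, where $u=R^h_T\varphi$.
\item If in addition $\cE(T,\nu)$ is a singleton, then (\ref{HJ}) holds at $(T,\nu)$ with $\nabla_\nu\cU=\nabla u$. That is, if $X$ has law $\nu$ and $|V|\le1$,
\[
\cU(T+\theta,X+V)=\cU(T,X)+\E\ip{\nabla u(X)}V-\theta\,\cH(m_T)+o(|\theta|+\|V\|_{L^2}).
\]
\end{enumerate}
\end{thm}

Without uniqueness, the equation holds in a mean value form (Proposition \ref{mvU}). We make no claim about the master equation. Our last result recovers the viscosity solution. It is the counterpart on Wasserstein space of a theorem of Wei \cite{W} and Roos \cite{R}. Write $\cR_T\cG=\cU(T,\cdot)$.

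\begin{thm}\label{visc}
Assume (A1). As $k\to\infty$, the functionals $(\cR_{T/k})^k\cG$ converge, uniformly on bounded subsets of $L^2([0,1];M)$, to $\cV(T,\cdot)$, where $\cV$ is the viscosity solution of the lifted equation
\[
\partial_t\cV+\cH(X,\nabla\cV)=0,\qquad \cV(0,\cdot)=\cG.
\]
\end{thm}

The key to these results is Theorem \ref{SF}. It states that when $N$ min-max problems are coupled through $n$ averages, each can be replaced by its value, at a total cost comparable to that of $n$ of them. For minima, estimates of this kind follow from the Shapley-Folkman lemma and go back to Starr \cite{S} and Aubin-Ekeland \cite{AE}; see also \cite{BLOPW}. There, one chooses a point for each particle. Here, we must choose a cycle for each particle and each value of a multiplier, and glue these cycles as the multiplier varies. We arrange that different particles are glued along different walls, using staggered grids as in dimension theory \cite{O}. The closest limit theorem for min-max values that we know of is Viterbo's symplectic homogenization \cite{V2}, which concerns long iterates in a fixed phase space.

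\section{The min-max selector and its consequences}

This section adapts standard material \cite{V1,W,R}. A function $f$ on a Euclidean space $E$ is {\it admissible} if $f-Q$ is Lipschitz for some non-degenerate quadratic form $Q$. Let $E=E^-\oplus E^+$ be the spectral splitting of $Q$, and let $\iota=\dim E^-$. All chains are finite singular chains with coefficients in $\Z_2$. An $\iota$-chain {\it links} if its boundary avoids $E^+$ and it represents the generator of $H_\iota(E,E\setminus E^+)$. Set
\[
\mm f=\inf\big\{\max_zf;\ z\hbox{ links},\ f<-A\hbox{ on }\partial z\big\},\qquad A\hbox{ large}.
\]
The flow of $-\nabla Q$ decreases $f$ outside a ball, and it pushes every compact subset of $E\setminus E^+$ into $\{f<-A\}$. Hence, for large $A$, we have $H_\iota(E,\{f<-A\})=H_\iota(E,E\setminus E^+)=\Z_2$, and the definition depends neither on $A$ nor on the Euclidean structure. The threshold for $A$ depends only on $Q$ and on bounds for $\Lip(f-Q)$ and $|f(0)|$.

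\begin{prop}\label{basic}
\begin{enumerate}
\item The min-max is monotone among functions with the same $Q$. It commutes with adding constants and with positive factors, and it is invariant under linear isomorphisms. Also, $\mm Q=0$.
\item $\mm(-f)=-\mm f$.
\item $\mm\{f(\xi)+f'(\xi')\}=\mm f+\mm f'$.
\item If the functions $f_j-Q$ are equi-Lipschitz and $f_j\to f$ locally uniformly, then $\mm f_j\to\mm f$.
\end{enumerate}
\end{prop}

\pf{} Part 1 follows from the definition. Part 2 is the equality of min-max and max-min over a field, a consequence of Alexander duality; see \cite{V1}, and \cite{W,R} for this class of functions. Products of chains give ``$\le$'' in part 3, and testing with a fixed chain gives upper semi-continuity in part 4. The reverse inequalities follow from part 2.\qed

We write $\partial f$ for Clarke's generalized gradient \cite{Cl}. It is upper semi-continuous and satisfies $\partial(f+f')\subset\partial f+\partial f'$. If a partial derivative of $f$ exists and is continuous, then it is the corresponding component of every element of $\partial f$.

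\begin{lem}\label{mv}
Let $f_s(\xi)=f(s,\xi)=Q(\xi)+\ell(s,\xi)$ for $s$ near $[0,1]$, where $\ell$ is locally Lipschitz, $|\nabla_\xi\ell|\le C$ and $|\partial_s\ell|\le C(1+|\xi|)$. Then there are $s\in[0,1]$, $\xi\in E$ and $\sigma\in\R$ such that
\[
f_s(\xi)=\mm f_s,\qquad(\sigma,0)\in\partial f(s,\xi),\qquad\mm f_1-\mm f_0\le\sigma .
\]
\end{lem}

\pf{} Suppose first that $f$ is smooth. The function $u(s)=\mm f_s$ is continuous, and the set $\mathcal C=\{s\in[0,1],\ \nabla_\xi f=0,\ f=u(s)\}$ is compact. Let $\sigma_0$ exceed $\partial_sf$ on $\mathcal C$. Since $|\nabla_\xi f|$ grows linearly, compactness gives $\Theta\ge1$ and $\delta>0$ such that
\[
\partial_sf-\Theta|\nabla_\xi f|^2<\sigma_0\quad\hbox{on }\{|f-u(s)|\le\delta\}.
\]
The left side is also negative on $\{f\le-A\}$ for large $A$.

Take a competitor for $u(s_0)$ on which $f_{s_0}<u(s_0)+\eps$, and move it by $\dot\xi=-\Theta\nabla_\xi f$. It remains a competitor. It stays below the level $u(s_0)+\eps+\sigma_0(s-s_0)$ as long as this level is within $\delta$ of $u(s)$. Letting $\eps\to0$, we see that the upper right derivative of $u$ is at most $\sigma_0$, so $u(1)-u(0)\le\sigma_0$. It follows that $\mathcal C\neq\emptyset$ and $u(1)-u(0)\le\max_{\mathcal C}\partial_sf$.

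In general, mollify $\ell$. The resulting triples $(s,\xi,\sigma)$ are bounded. Any limit point has the required properties, by Proposition \ref{basic} and the upper semi-continuity of $\partial f$.\qed

Reversing $s$ gives the opposite inequality at another point. A constant family shows that $\mm f=f(\xi)$ for some $\xi$ with $0\in\partial f(\xi)$. Now let $f(y,\xi)=Q(\xi)+\ell(y,\xi)$, where $\ell$ is $C^1$ with bounded gradient, locally in $y$, and let $\lambda(y)=\mm f(y,\cdot)$. The lemma, applied to short segments, bounds the generalized directional derivatives of $\lambda$ and gives
\begin{equation}\label{clarke}
\partial\lambda(y)\subset{\rm conv}\{\nabla_yf(y,\xi);\ \nabla_\xi f(y,\xi)=0,\ f(y,\xi)=\lambda(y)\}.
\end{equation}

We now define $U_N$. In this section $\cH$ may depend piecewise continuously on time. Let $\Pi=\{0=t_0<\dots<t_K=T\}$ be a partition of mesh $|\Pi|$, and put $\cH_k=\int_{t_k}^{t_{k+1}}\cH\,dt$. A discrete path ending at $x$ is a vector $\xi=(w_k,p_k)_{0\le k<K}\in(M\times M^*)^K$. Set
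\[
q_k=x-\sum_{j\ge k}w_j,\qquad z_k=(q_k,p_k),\qquad Q(\xi)=\sum_k\ip{p_k}{w_k}.
\]
For paths $\xi_1,\dots,\xi_N$ ending at $x_1,\dots,x_N$, the discrete action is the admissible function
\begin{equation}\label{S}
S_\Pi=\frac1N\sum_iQ(\xi_i)+\cG([\mathbf q_0])-\sum_k\cH_k([\mathbf z_k]).
\end{equation}

\begin{lem}\label{disc}
Assume (A1). The limit $U_N(T,\bx)=\lim_{|\Pi|\to0}\mm S_\Pi$ exists, and the following hold.
\begin{enumerate}
\item $|U_N-\mm S_\Pi|\le2\kappa^2T|\Pi|$.
\item Let $(\cG',\cH')$ also satisfy (A1), and let $\max_i|x_i|\le r$. Then
\[
|U_N-U_N'|\le\sup|\cG-\cG'|+\int_0^T\sup|\cH-\cH'|\,dt,
\]
where the suprema are over measures carried by $\{|q|\le r+\kappa T,\ |p|\le\kappa(1+T)\}$.
\item $U_N(T,\bx)$ is a $(\Lip\cG+T\Lip\cH)$-Lipschitz function of $[\bx]$. For $T\le\bar T$, we have $|U_N(T,\bx)-\cG([\bx])|\le CT(1+\frac1N\sum_i|x_i|)$, where $C$ depends only on $\kappa$, $\bar T$ and $\sup_t|\cH(t,\delta_0)|$.
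\end{enumerate}
\end{lem}

\pf{} Let $\kappa_k=\Lip\cH_k$. At a critical point of (\ref{S}), vary one momentum or one position of one particle. This gives, for every particle,
\begin{equation}\label{apriori}
|w_k|\le\kappa_k,\qquad|p_0|\le\Lip\cG+\kappa_0,\qquad|p_k-p_{k-1}|\le\kappa_k .
\end{equation}
The same bounds, for the interpolated data, hold at the point that Lemma \ref{mv} provides for a family $(1-s)S+sS'$ of such actions. At that point $\sigma=S'-S$. This proves part 2 for each $\Pi$.

Let $\Pi'$ refine $\Pi$. Define an action $S''$ in the variables of $\Pi'$ by assigning each $\cH_k$ to the first subinterval of $[t_k,t_{k+1}]$, and $0$ to the others. Within such a block, with first index $j_0$, write
\[
\sum_j\ip{p_j}{w_j}=\Big\langle p_{j_0},\sum_jw_j\Big\rangle+\sum_{j>j_0}\ip{p_j-p_{j_0}}{w_j}.
\]
This shows that $S''$ is $S_\Pi$ plus a non-degenerate form in separate variables. So $\mm S''=\mm S_\Pi$. Along the segment from $S''$ to $S_{\Pi'}$, the bounds (\ref{apriori}) give $|z_j-z_{j_0}|\le2\kappa|\Pi|$ in each block, whence $|\sigma|\le2\kappa^2T|\Pi|$. This proves the existence of the limit and part 1.

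The first claim of part 3 follows from monotonicity and from the symmetry in the particles. The second follows by evaluating $S_\Pi$ at a critical point and using (\ref{apriori}).\qed

For $N=1$ this defines $R^H_T\varphi$, in any dimension, and then $U_N=\frac1NR_T^{H_N}G_N$. It is the usual variational solution. Indeed, let $H$ have bounded first and second derivatives. Chaperon's generating family, whose min-max does not depend on the fine partition, is obtained from (\ref{S}) by replacing $H_k$ with the generating function of the flow over $[t_k,t_{k+1}]$. These differ uniformly by $O((t_{k+1}-t_k)^2)$.

For autonomous $\cH$, the problem on $[0,T]$ is the problem on $[0,1]$ for $T\cH$. So $U_N$ is locally Lipschitz in $T$, uniformly in $N$ and in $\max_i|x_i|\le r$.

\begin{rmk}\label{trunc}\rm
The bounds on the momenta in (\ref{apriori}) involve only Lipschitz constants with respect to positions. One may therefore add to $\cH$ any term $\int H_0(p)\,dm$ with $H_0$ smooth. Cut $H_0$ off outside a large ball. By the proof of part 2, $U_N$ does not depend on the cut-off.
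\end{rmk}

\section{A Shapley-Folkman theorem for min-max values}

\begin{thm}\label{SF}
For $1\le i\le N$, let $f_i$ be admissible on $E_i$ with quadratic part $Q_i$, and let $\Phi_i:E_i\to\R^n$ be bounded and Lipschitz. Let $g:\R^n\to\R$ be Lipschitz, with $\nabla g$ almost everywhere in a compact convex set $B$. Assume that
\[
|f_i+\ip b{\Phi_i}-Q_i|\le\beta\quad\hbox{on }E_i,\quad\hbox{for all }i\hbox{ and all }b\in B,
\]
and put $\lambda_i(b)=\mm\{f_i+\ip b{\Phi_i}\}$. Then the two numbers
\[
\mm_{\xi_1,\dots,\xi_N}\Big\{\frac1N\sum_if_i(\xi_i)+g\Big(\frac1N\sum_i\Phi_i(\xi_i)\Big)\Big\}
\]
and
\[
\mm_{a,b}\Big\{g(a)-\ip ab+\frac1N\sum_i\lambda_i(\pi_Bb)\Big\}
\]
differ by at most $4\beta n/N$.
\end{thm}

The bound does not involve the dimensions of the spaces $E_i$. We first show how to eliminate one particle.

\begin{lem}\label{one}
Let $(f,\Phi,Q,E)$ be one of the above quadruples, $f_b=f+\ip b\Phi$ and $\lambda(b)=\mm f_b$. Let $G$ be admissible on $E'$, and let $b:E'\to B$ be Lipschitz. Let $\Gamma\subset\R^n$ be the union of the walls of a cubic grid of mesh $\delta$. Let $\omega:\R^n\to[0,1]$ be Lipschitz and equal to $1$ within some distance $\delta'\in(0,\delta)$ of $\Gamma$. Put
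\[
F(y,\xi)=G(y)+f_{b(y)}(\xi),\qquad G'(y)=G(y)+\lambda(b(y))+4\beta\,\omega(b(y)).
\]
Then $\mm F\le\mm G'+2e$, where $e=2\sqrt n\,\delta\sup|\Phi|$.
\end{lem}

\pf{} Both functions are admissible, and $|\lambda|\le\beta$ on $B$. Fix $\eps>0$, and then a large $A$. Choose a linking chain $D$ in $E'$ with $G'<\mm G'+\eps$ on $D$ and $G'<-A$ on $\partial D$.

Subdivide $D$ until $b$ maps each simplex to a set of diameter less than $\delta'$. Assign each simplex to one closed cube $v$ of the grid which its image meets. This gives a finite decomposition $D=\sum_vD_v$. Pick $b_v\in v\cap B$. On $D_v$ we have
\[
\sup_E|f_{b(y)}-f_{b_v}|\le e,\qquad|\lambda(b(y))-\lambda(b_v)|\le e .
\]
Since $\partial D=\sum_v\partial D_v$, a simplex of $\partial D_v$ occurs either in $\partial D$ or in some $\partial D_{v'}$ with $v'\ne v$. In the second case, each point of its image is within $\delta'$ of two different cubes, hence within $\delta'$ of $\Gamma$. Therefore
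\begin{equation}\label{alt}
\hbox{at each point of }\partial D_v,\quad G'<-A\quad\hbox{or}\quad\omega\circ b=1 .
\end{equation}

Let $z_0$ be a triangulated disc in $E^-$, centered at $0$. Take it so large that $f_b<-A$ on $\partial z_0$ for all $b\in B$, and $F<-A$ on $D\times\partial z_0$. Every competitor for $\lambda(b_v)$ is homologous to $z_0$ relative to $\{f_{b_v}<-A\}$. After adding a chain in that set, we obtain a chain $z_v$ such that $z_v+z_0$ is a boundary in $E$, and $f_{b_v}<\lambda(b_v)+\eps$ on $z_v$.

Both $z_v$ and $z_0$ lie in $\{Q<2\beta+\eps\}$. This set is star-shaped, so it contains a chain $\zeta_v$ with $\partial\zeta_v=z_v+z_0$. For every $b\in B$,
\begin{equation}\label{fill}
f_b<3\beta+\eps\le\lambda(b)+4\beta+\eps\quad\hbox{on }\zeta_v .
\end{equation}
Now consider the chain
\[
Z=D\times z_0+\partial\sum_vD_v\times\zeta_v=\sum_vD_v\times z_v+\sum_v\partial D_v\times\zeta_v .
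\]
The first expression shows that $Z$ links and that $\partial Z=\partial D\times z_0+D\times\partial z_0$. Since $f_b\le\beta\le\lambda(b)+2\beta$ on $z_0$, we have $F<-A+2\beta$ on $\partial Z$. So $Z$ is a competitor for $\mm F$.

We estimate $F$ on the second expression. On $D_v\times z_v$, we have $F\le G'+2e+\eps$. On $\partial D_v\times\zeta_v$, (\ref{alt}) and (\ref{fill}) give either $F<-A+4\beta+\eps$ or $F\le G'+\eps$. As $A$ is large, $\max_ZF\le\mm G'+2e+2\eps$.\qed

\pf{ of Theorem \ref{SF}} By mollification we may assume that $g$ is $C^1$. Write $\bar f=\frac1N\sum f_i$ and $\bar\Phi=\frac1N\sum\Phi_i$.

We first introduce the multiplier. By Proposition \ref{basic}, subtracting $\ip ab$, in new variables $a,b$, does not change the min-max of $\bar f+g(\bar\Phi)$. Consider in turn the two families
\[
\bar f+g(\bar\Phi+sa)-\ip ab,\qquad\bar f+s\ip{\pi_Bb}{\bar\Phi}+g(a+(1-s)\bar\Phi)-\ip ab .
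\]
For the first, criticality in $b$ gives $a=0$, so the derivative in $s$ vanishes. For the second, criticality in $a$ gives $b=\nabla g\in B$, so the derivative $\ip{\pi_Bb-\nabla g}{\bar\Phi}$ in $s$ vanishes as well. By Lemma \ref{mv}, the first number in the theorem equals $\frac1N\mm F$, where
\[
F=N\big(g(a)-\ip ab\big)+\sum_i\big(f_i(\xi_i)+\ip{\pi_Bb}{\Phi_i(\xi_i)}\big).
\]

Next we give each particle its own grid. Let $\Gamma_i$ be the set of $b\in\R^n$ with some coordinate in $\delta(\Z+i/N)$. Choose $\omega_i$ as in Lemma \ref{one}, supported within $\delta/(3N)$ of $\Gamma_i$. A real number is that close to $\delta(\Z+i/N)$ for at most one $i$. Hence $\sum_i\omega_i\le n$. Apply Lemma \ref{one} to $\xi_1,\dots,\xi_N$ successively, taking for $y$ all the remaining variables. We get
\[
\mm F\le\mm\Big\{N\big(g(a)-\ip ab\big)+\sum_i\lambda_i(\pi_Bb)\Big\}+4\beta n+4\sqrt n\,\delta\sum_i\sup|\Phi_i| .
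\]
Letting $\delta\to0$ gives one inequality. The function $-F$ has the same structure, and by part 2 of Proposition \ref{basic} its one-particle values are $-\lambda_i$. The same argument for $-F$, together with that duality, gives the other inequality.\qed

\section{The min-max formula on Wasserstein space}

Fix $r$ and $\bar T$. Put $\kappa'=\sqrt{2d}\,\kappa$, and fix an integer $\varrho>r+\kappa'(1+\bar T)$. Constants $C$ depend only on $d,\kappa,r,\bar T$.

We first approximate the data by functions of finitely many moments. Let $d'\in\{d,2d\}$, and let $\Sigma$ be the set of points of $K^{-1}\Z^{d'}$ in the cube $[-\varrho,\varrho]^{d'}$. Take the multilinear hat functions of this grid, compose them with the projection on the cube, and mollify them at scale $1/K$. Call the results $\chi_y^0$, $y\in\Sigma$, and set
\[
\chi_y=\Big(1-\frac1K\Big)\chi^0_y+\frac1{K|\Sigma|},\qquad\sP^*\psi=\sum_y\psi(y)\chi_y,\qquad\sP\rho=\sum_y\Big(\int\chi_y\,d\rho\Big)\delta_y .
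\]
The $\chi_y$ form a smooth, strictly positive partition of unity. Multilinear interpolation gives the following properties.
\begin{enumerate}
\item[(i)] $\Lip\sP^*\psi\le\sqrt{d'}\Lip\psi$, so $\sP$ is $\sqrt{d'}$-Lipschitz for $W_1$.
\item[(ii)] $W_1(\sP\rho,\rho)\le C/K$ if $\rho$ is carried by the cube.
\item[(iii)] If $\psi_K\to\psi$ in $C^1$ of the cube, then $\sP^*\psi_K\to\psi$ in $C^1$ on compact subsets of its interior.
\end{enumerate}

Discard the coordinate $y=0$, and write $\chi=(\chi_y)_{y\neq0}$. Probability measures on $\Sigma$ then form a simplex $\Delta$ of full dimension in $\R^{\Sigma\setminus\{0\}}$, and $\sP\rho$ is its interior point $\int\chi\,d\rho$. Let $B_{d'}$ be the set of $\kappa$-Lipschitz functions on $\Sigma$ that vanish at $0$. It is a symmetric convex body, and $\ip b\chi=\sP^*b$. Its support function is a norm, which induces $\kappa W_1$ on $\Delta$. With this norm,
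\[
\hat\cG(a)=\inf\{\cG(a')+\|a-a'\|;\ a'\in\Delta\}
\]
extends $\cG|_\Delta$, and $\nabla\hat\cG\in B_d$ almost everywhere. Define $\hat\cH$ in the same way.

For $a=(a_*,a_0,\dots,a_{K-1})$, and for a discrete path $\xi$ with $K$ steps ending at $x$, set
\begin{gather*}
g_T(a)=\hat\cG(a_*)-\frac TK\sum_k\hat\cH(a_k),\qquad B=2B_d\times\Big(\frac{2\bar T}KB_{2d}\Big)^K,\\
\Phi_x(\xi)=\big(\chi(q_0),\chi(z_0),\dots,\chi(z_{K-1})\big),\qquad\lambda(x,b)=\mm\{Q+\ip b{\Phi_x}\}.
\end{gather*}
The dimension of $a$ is $n\le CK^{2d+1}$, and $\nabla g_T\in\frac12B$ for $T\le\bar T$. For $b\in B$, the function $\ip b{\Phi_x}$ is bounded by $C$ and is $C$-Lipschitz in $x$, {\it uniformly in $K$}. For $\nu$ carried by $\{|x|\le r\}$, define
\begin{equation}\label{UK}
\cU^K(T,\nu)=\mm_{a,b}\Big\{g_T(a)-\ip ab+\int_M\lambda(x,\pi_Bb)\,d\nu(x)\Big\}.
\end{equation}
This functional is $C$-Lipschitz in $\nu$.

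\pf{ of Theorem \ref{main}} The data $(\cG\circ\sP,\cH\circ\sP)$ are $\kappa'$-Lipschitz. On measures carried by the cubes, they are within $C/K$ of $(\cG,\cH)$. Their discrete action for the uniform partition with $K$ steps is exactly
\[
\frac1N\sum_iQ(\xi_i)+g_T\Big(\frac1N\sum_i\Phi_{x_i}(\xi_i)\Big).
\]
Lemma \ref{disc} and Theorem \ref{SF} therefore give
\begin{equation}\label{key}
|U_N(T,\bx)-\cU^K(T,[\bx])|\le\frac CK+\frac{CK^{2d+1}}N .
\end{equation}
Repeat each $x_i$ the same number of times, and let that number tend to infinity. Then (\ref{key}) gives $|\cU^K-\cU^{K'}|\le C/K+C/K'$ at empirical measures, and by density at all measures on the ball. So there is a functional $\cU$ with
\begin{equation}\label{limit}
|\cU(T,\nu)-\cU^K(T,\nu)|\le C/K .
\end{equation}
Taking $K=\lceil N^{1/(2d+2)}\rceil$ in (\ref{key}) gives the stated rate. In particular, $\cU$ does not depend on $r$, $\bar T$ or $\varrho$. It inherits the Lipschitz bounds of Section 2, and so it extends continuously to $[0,\infty)\times\cP_1(M)$. The linear case is treated after the next proof.\qed

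\pf{ of Theorem \ref{formula}} We may assume $H(0)=0$. Compose $H$ and $\Phi$ with the projections on large cubes. By part 2 of Lemma \ref{disc}, this changes neither $U_N$ nor $R^H_T\ip b\Phi(x)$, for $b\in B$ and $|x|\le r$. Apply Theorem \ref{SF} with
\[
f_i(\xi)=Q(\xi)-\frac TK\sum_kH(z_k),\qquad\Phi_i(\xi)=\Phi(q_0),
\]
for paths ending at $x_i$. The constant $\beta$ depends only on the quantities listed in the statement, and not on $K$. As $K\to\infty$, we have $\lambda_i(b)\to R^H_T\ip b\Phi(x_i)$ uniformly on $B$. Hence $U_N(T,\bx)$ is within $4\beta n/N$ of the right side of (\ref{HLmm}) at $\nu=[\bx]$. That side is continuous in $\nu$, so it equals $\cU$.\qed

To finish the proof of Theorem \ref{main}, let $\cH$ be linear. Apply Theorem \ref{formula} to $\cG\circ\sP$, with $g=\hat\cG$, $\Phi=\chi$ and $B=B_d$. The total error is at most $C/K+CK^d/N$, and we take $K=\lceil N^{1/(d+1)}\rceil$.

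\section{Convex data and ballistic duality}

\pf{ of Theorem \ref{convex}} 1) For a Hamiltonian that is convex in the momentum, the variational and viscosity solutions coincide \cite{J,R}. This passes from smooth to Lipschitz Hamiltonians, since both solutions are stable under locally uniform limits of equi-Lipschitz data. The viscosity solution is given by least action. Applied to $H_N$, this gives
\[
U_N(T,\bx)=\min_{\mathbf y}\Big\{\cG([\mathbf y])+\frac1N\sum_ic_T(y_i,x_i)\Big\}.
\]
The cost $c_T$ is lower semi-continuous, locally bounded below, and infinite for $|x-y|>\kappa T$. Let $[\bx]\to\nu$ within a fixed ball, and take a limit point of the empirical measures of the optimal pairs $(y_i,x_i)$. This shows that $\cU(T,\nu)$ is at least (\ref{HL}). For the converse, sample the pairs $(y_i,x_i)$ independently from any plan of finite cost, and use the law of large numbers.

\medskip
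2) For the initial functional $\rho\mapsto\int\varphi\,d\rho$, part 3 of Proposition \ref{basic} gives the solution $\int R^H_T\varphi\,d\nu$. Monotonicity then gives ``$\ge$'' in (\ref{hopf}).

For the converse, note that $\hat\cG$ is convex. In formula (\ref{HLmm}) for $\cG\circ\sP$, take a critical point $(a,b)$ at the min-max level. Then $b\in\partial\hat\cG(a)\subset B_d$. Set $\varphi_K=\ip b\chi+\hat\cG(a)-\ip ab$. The min-max value is $\int R^H_T\varphi_K\,d\nu$, and it tends to $\cU(T,\nu)$. By convexity,
\[
\int\varphi_K\,d\rho\le\hat\cG\Big(\int\chi\,d\rho\Big)=\cG(\sP\rho).
\]
The $\varphi_K$ are $\kappa'$-Lipschitz. They are locally bounded, because the numbers $\int R^H_T\varphi_K\,d\nu$ are bounded. So a subsequence converges uniformly on the cube to a function $\varphi$, and $\int\varphi\,d\rho\le\cG(\rho)$ for all $\rho$ carried by the cube.

Extend $\varphi$ by $\varphi(y)=\varphi(\pi y)-\kappa|y-\pi y|$, where $\pi$ is the projection on the cube. Then, for every $\rho$,
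\[
\int\varphi\,d\rho\le\cG(\pi_\#\rho)-\kappa W_1(\rho,\pi_\#\rho)\le\cG(\rho).
\]
The extension is $2\kappa'$-Lipschitz. If $\varrho$ was chosen larger than $r+2\kappa'T$, part 2 of Lemma \ref{disc} gives $\int R^H_T\varphi\,d\nu=\cU(T,\nu)$.

\medskip
3) The functional $\underline W(\mu_0,\cdot)$ is convex and Lipschitz. For Lipschitz $\varphi$,
\[
\inf_\rho\Big\{\underline W(\mu_0,\rho)-\int\varphi\,d\rho\Big\}=\int\tilde\varphi\,d\mu_0 .
\]
Indeed, ``$\ge$'' is clear. For ``$\le$'', select a minimizer of $\ip v\cdot-\varphi$ on a ball, measurably in $v$, and let the radius increase. So the constraint in (\ref{hopf}) reads $\int\tilde\varphi\,d\mu_0\ge0$. The function $k+\int\tilde k\,d\mu_0$ satisfies it whenever the integral is finite, which gives ``$\ge$'' in (\ref{bal}).

Let $\varphi$ be optimal in (\ref{hopf}), and put $k(y)=\inf\{\ip vy-\tilde\varphi(v);\ v\in{\rm supp}\,\mu_0\}$. Then $k$ is concave and Lipschitz, $k\ge\varphi$, and $\tilde k\ge\tilde\varphi$ on ${\rm supp}\,\mu_0$. Hence $k$ gives equality in (\ref{bal}).\qed

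\begin{rmk}\label{sharp}\rm
Take $H=|p|$, $T=1$ and $\bx=0$. Then $\cU$ is the minimum of $\cG$ over all measures on the unit ball, while $U_N$ is its minimum over $N$-point empirical measures on that ball. If $\cG$ is the $W_1$ distance to the uniform law on the ball, the gap is at least $cN^{-1/d}$. If $d=1$ and $\cG(\rho)=|\int y\,d\rho|+\int\big|1-|y|\big|\,d\rho$, the gap is $1/N$ for odd $N$.
\end{rmk}

\section{Mean field equilibria and Monge maps}

Theorem \ref{equil} will follow from a mean value form of (\ref{HJ}).

\begin{prop}\label{mvU}
Assume (A1) and (A2). Let $X,V$ be bounded random variables. Put $X_s=X+sV$ and $T_s=T+s\theta$, where $T_0,T_1>0$. There are $s\in[0,1]$ and a random path $(q,p)$, coupled with $(X,V)$, whose law belongs to $\cE(T_s,X_s)$, such that $q(T_s)=X_s$ and
\begin{equation}\label{mveq}
\cU(T_1,X_1)-\cU(T_0,X_0)\le\E\ip{p(T_s)}V-\theta\,\cH(m_{T_s}).
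\end{equation}
\end{prop}

\pf{} Choose finitely valued $(X^K,V^K)$ converging uniformly to $(X,V)$, and take $r,\bar T$ large. Apply Lemma \ref{mv} to
\[
J(s,a,b)=g_{T_s}(a)-\ip ab+\E\,\lambda(X^K_s,\pi_Bb),\qquad X_s^K=X^K+sV^K.
\]
We get a point $(s,a,b)$ at which $J=\cU^K(T_s,X^K_s)$, and an element $(\sigma,0,0)\in\partial J$ with $\sigma\ge\cU^K(T_1,X_1^K)-\cU^K(T_0,X_0^K)$.

By the sum rule, the $a$-component gives $b\in\frac12B$. So $\pi_B$ is the identity near $b$. Now use the sum rule and (\ref{clarke}) for each value of $(X^K,V^K)$, and read the convex combinations as conditional laws. We obtain a random discrete path $\xi$ ending at $X_s^K$, which is almost surely a critical point of $Q+\ip b{\Phi_{X_s^K}}$ at the level $\lambda(X^K_s,b)$, and which satisfies
\[
a=\E\,\Phi_{X_s^K}(\xi).
\]
Let $\rho^K$ and $m_k^K$ be the laws of $q_0$ and $z_k$. Then $a_*=\sP\rho^K$ and $a_k=\sP m_k^K$ are interior points of the simplices. Near them, $\hat\cG$ and $\hat\cH$ are $C^1$ by (A2), so $b=\nabla g_{T_s}(a)$. With $\tau=T_s/K$, this means
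\[
\ip b{\Phi_x(\xi)}=\varphi^K(q_0)-\tau\sum_kh^K_k(z_k),\qquad\varphi^K=\sP^*\varphi[\sP\rho^K],\quad h^K_k=\sP^*h[\sP m^K_k].
\]
The critical point equations are
\begin{equation}\label{euler}
q_{k+1}-q_k=\tau\nabla_ph^K_k(z_k),\qquad p_k-p_{k-1}=-\tau\nabla_qh^K_k(z_k),\qquad p_{-1}:=\nabla\varphi^K(q_0).
\end{equation}
They imply $\nabla_x\ip b{\Phi_x(\xi)}=p_{K-1}$. The $s$-component of the same convex combinations, and the value of $J$, now give
\begin{equation}\label{two}
\sigma=\E\ip{p_{K-1}}{V^K}-\frac\theta K\sum_k\cH(\sP m^K_k),\qquad\cU^K(T_s,X^K_s)=g_{T_s}(a)+\E\,Q(\xi).
\end{equation}

Interpolate the paths linearly, and rescale time to $[0,1]$. By (\ref{euler}), they are equi-Lipschitz and stay in a fixed compact subset of the open cube. Along a subsequence, $s$ and the joint laws of $(X^K,V^K,\xi)$ converge. By Skorokhod's theorem, we may assume almost sure uniform convergence. We keep the letter $s$ for the limit, return to the time interval $[0,T_s]$, and denote the marginals of the limit law by $m_t$ and $\rho_t$.

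By (ii), (iii) and (A2), we have $\varphi^K\to\varphi=\varphi[\rho_0]$ and $h^K_{\lfloor Kt/T_s\rfloor}\to h[m_t]$ in $C^1$ on that compact set, uniformly in $t$. So (\ref{euler}) becomes (\ref{ham}), and the discrete actions converge to the actions (\ref{action}). By parts 1 and 2 of Lemma \ref{disc}, $\lambda(\cdot,b)\to R^h_{T_s}\varphi$ uniformly on $\{|x|\le r\}$. The limit law is therefore a min-max equilibrium. By (\ref{limit}), the second identity in (\ref{two}) becomes (\ref{calib}).

Finally, (A2) and (\ref{ham}) give $\frac d{dt}\cH(m_t)=\E\ip{\nabla h[m_t](q,p)}{(\dot q,\dot p)}=0$. So the first identity in (\ref{two}) yields (\ref{mveq}).\qed

\pf{ of Theorem \ref{equil}} 1) Take $V=0$ and $\theta=0$ in Proposition \ref{mvU}.

\medskip
2) For $y\in M$, let $(q_T(y),p_T(y))$ be the end point of the solution of (\ref{ham}) starting at $y$, and let $\alpha(y)$ be its action. These maps are locally Lipschitz, and the first variation formula gives $d\alpha=\ip{p_T}{dq_T}$ almost everywhere. On the set $\{\alpha=u\circ q_T\}$, we also have $d\alpha=d(u\circ q_T)$ almost everywhere.

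By the area formula, $q_T$ maps null sets, and the set $\{\det dq_T=0\}$, to null sets. So for almost every $x$, the function $u$ is differentiable at $x$, and at every $y\in q_T^{-1}(x)$ with $\alpha(y)=u(x)$ both identities hold and $dq_T$ is invertible. For such $y$ we get $p_T(y)=\nabla u(x)$. The claim follows, since $\nu$ is absolutely continuous.

\medskip
3) Let $\theta_j\to0$ and $V_j\to0$ in $L^2$, with $|V_j|\le1$. Let $p^j$ be the final momentum of the path given by Proposition \ref{mvU}. These paths are bounded and equi-Lipschitz. As in the last proof, and by the continuity of $\cU$, every limit point of their laws belongs to $\cE(T,\nu)$. So the law of $(X,p^j)$ tends to $m_T=({\rm id},\nabla u)_\#\nu$.

For continuous $\psi$, it follows that $\|p^j-\psi(X)\|_{L^2}\to\|\nabla u-\psi\|_{L^2(\nu)}$. Hence $p^j\to\nabla u(X)$ in $L^2$, and (\ref{mveq}) gives ``$\le$'' in the expansion. Running the segment backwards gives ``$\ge$''.\qed

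\section{The viscosity formulation}

We write $\|\cdot\|$ for the norm of $L^2=L^2([0,1];M)$. The following consistency estimate lets us use the method of Barles and Souganidis \cite{BS}.

\begin{lem}\label{cons}
Let $\cF$ be Lipschitz for $W_1$, let $\delta>0$, and put $\cF^\delta(Y)=\sup_X\{\cF(X)-\|X-Y\|^2/(2\delta)\}$. For all $X,Y\in L^2$,
\[
\cR_\tau\cF(X)\le\cF^\delta(Y)+\frac{\|X-Y\|^2}{2\delta}-\tau\,\cH\Big(X,\frac{X-Y}\delta\Big)+C(\kappa,\delta)\,\tau^2 .
\]
\end{lem}

\pf{} By density we may assume that $X$ and $Y$ are constant on $N$ equal intervals, with $N$ as large as we wish. Identify $M^N$ with such step functions, and put $P=(X-Y)/\delta$. The action with one time step is
\[
S(w,p)=\cF(X-w)+\ip pw_{L^2}-\tau\cH(X-w,p).
\]
On the affine subspace $w=-\delta(p-P)$, with $t=\|p-P\|$, we have
\[
S\le\cF^\delta(Y)+\frac{\|X-Y\|^2}{2\delta}-\tau\cH(X,P)-\frac\delta2t^2+\tau\kappa(1+\delta)t .
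\]
Large discs in this subspace are competitors for $\mm S$. Maximize in $t$, use part 1 of Lemma \ref{disc}, whose proof involves only $\Lip\cH$, and let $N\to\infty$.\qed

\pf{ of Theorem \ref{visc}} Put $\tau=T/k$ and $\cV_k(j\tau,\cdot)=\cR_\tau^j\cG$, and interpolate linearly in time. By part 3 of Lemma \ref{disc}, these functionals are $\kappa(1+T)$-Lipschitz for $W_1$, and $|\partial_t\cV_k|\le C(1+\|X\|)$. The laws of a bounded subset of $L^2$ are relatively compact in $\cP_1$. So every subsequence has a further subsequence which converges uniformly on bounded sets. Let $\cV$ be such a limit.

We show that $\cV$ is a subsolution. By Stegall's variational principle, Fr\'echet supergradients in Hilbert space are strong limits of proximal supergradients at nearby points. It is therefore enough to consider a proximal supergradient $(\alpha,P)$ at a point $(t_0,X_0)$ with $0<t_0<T$. Since $\cV$ grows at most linearly, for small $\delta$ the function
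\[
\psi(t,X)=\cV(t_0,X_0)+\alpha(t-t_0)+\ip P{X-X_0}+\frac{|t-t_0|^2+\|X-X_0\|^2}{2\delta}
\]
satisfies $\cV-\psi\le-(|t-t_0|^2+\|X-X_0\|^2)/(4\delta)$ everywhere. Write $\psi=\psi_0(t)+\|X-Y\|^2/(2\delta)$, where $Y=X_0-\delta P$.

Let $M_k$ be the supremum of $\cV_k-\psi$ over the grid times and over $L^2$, and let $(t_k,X_k)$ attain it up to $\tau^2$. Then $(t_k,X_k)\to(t_0,X_0)$. The functional $\cF=\cV_k(t_k-\tau,\cdot)$ satisfies $\cF^\delta(Y)\le M_k+\psi_0(t_k-\tau)$. Lemma \ref{cons} now gives
\[
\psi_0(t_k)-\psi_0(t_k-\tau)+\tau\,\cH\Big(X_k,\frac{X_k-Y}\delta\Big)\le C\tau^2 .
\]
Dividing by $\tau$ and letting $k\to\infty$, we obtain $\alpha+\cH(X_0,P)\le0$.

Replacing $(\cG,\cH(X,P))$ by $(-\cG,-\cH(X,-P))$ changes the sign of the discrete action, after the substitution $p\mapsto-p$. By Proposition \ref{basic}, it also changes the sign of $\cV_k$. Hence $\cV$ is a supersolution as well.

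For a Lipschitz Hamiltonian on Hilbert space, there is at most one viscosity solution with given initial value that is uniformly Lipschitz in $X$ and uniformly continuous on bounded sets \cite{CL}. So the whole sequence converges.\qed

\end{document}
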